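\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A direct proof of Moebius rigidity for compact deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two complete metrics of curvature at most $-1$ on a simply connected manifold which agree outside a compact set. We give a short, self-contained proof of Biswas's theorem that if they define the same cross-ratio at infinity, then the boundary map extends to an isometry. The proof uses no theory of circumcenter maps and no boundary rigidity theorem, and it needs no lower bound on the curvature.
\end{abstract}

\maketitle

\tableofcontents

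\section{Introduction}

An isometry between CAT($-1$) spaces induces a Moebius map of their boundaries, that is, a homeomorphism preserving cross-ratios. It is natural to ask whether every Moebius map arises in this way. Bourdon \cite{bourdon} showed that it does when one of the spaces is a suitably normalized rank one symmetric space. For universal covers of closed manifolds and equivariant maps, this is the marked length spectrum problem, which Otal \cite{otal1} and Croke \cite{croke} solved for surfaces.

\medskip

For proper, geodesically complete spaces, Biswas extended Moebius maps to $(1,\log 2)$-quasi-isometries \cite{bis15}, and later constructed a canonical such extension, the {\it circumcenter extension} \cite{bis24}. He treated small compactly supported deformations of a metric in \cite{bis16}. In \cite{bis18} he obtained the following theorem, under the additional assumption that the curvature of $g_0$ is bounded below.

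\begin{theorem}\label{main}
Let $X$ be a simply connected manifold of dimension $n\ge2$. Let $g_0,g_1$ be complete smooth metrics on $X$, with sectional curvatures at most $-1$, which agree outside a compact set. Suppose that the homeomorphism $\hat{id}:\partial_{g_0}X\to\partial_{g_1}X$ induced by the identity is Moebius. Then the circumcenter extension of $\hat{id}$ is an isometry $(X,g_0)\to(X,g_1)$.
\end{theorem}

The proof in \cite{bis18} rests on the space of Moebius metrics and on the theory of hyperbolic $p$-barycenters developed in \cite{bis17}. From the latter it takes the Lipschitz continuity of the circumcenter map and the existence of measures balanced both at a point and at its image. Another route is to combine Lemma \ref{dist} below with boundary rigidity, due to Otal \cite{otal2} and Croke \cite{croke} for $n=2$ and to Stefanov, Uhlmann and Vasy \cite{suv21} for $n\ge3$. The last of these is a long microlocal argument. Two recent preprints treat related local problems: lens rigidity of surfaces \cite{stef} and tensor tomography \cite{two}. We use none of these results.

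\medskip

Our argument is as follows. Put the two metrics in the same polar coordinates and let $h=g_1-g_0$. The Moebius condition implies that the integral of $h$ along a geodesic is bounded by the {\it square} of the $C^1$ size of $h$ on that geodesic. For $n\ge 3$, near an outermost point of the support of $h$, these integrals in turn control $h$ in exponentially weighted norms. The second estimate loses derivatives and powers of the weight parameter, but the square makes up for both losses, and iterating shows that $h$ vanishes near that point. For $n=2$ we average angles instead. Apart from basic Riemannian and Fourier-analytic facts, the only result quoted is the Sobolev continuity of pseudodifferential operators.

\medskip

Several ingredients are borrowed. Averaging over almost tangent geodesics with an exponential weight is the idea of Uhlmann and Vasy \cite{uv}, extended to tensors in \cite{suv18}, and our scaling is that of Vasy \cite{vasy}. Removing the part of low degree from a solution of the transport equation is a familiar device in tensor tomography (compare \cite{two}). The quadratic error of linearization was used for nearby metrics in \cite{cds}, and together with interpolation in \cite{su}. The argument for surfaces is Otal's, with its last step shortened by an explicit choice of convex function. What appears to be new is the iteration over the weight, which lets a crude linear estimate take the place of the nonlinear analysis of \cite{suv21}.

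\medskip

Section 2 draws the consequences of the Moebius condition. Section 3 proves the linear estimate, and section 4 proves the theorem.

\section{Preliminaries}

Let $g_0,g_1$ be as in Theorem \ref{main}, let $d_0,d_1$ be their distance functions, and let $h=g_1-g_0$. We identify the two boundaries by $\hat{id}$. The cross-ratio of $g_i$ is given by
$$
2\log[\xi,\xi',\eta,\eta']_i=\lim\big(d_i(a,b)+d_i(a',b')-d_i(a,b')-d_i(a',b)\big),
$$
where $a,a',b,b'$ tend to $\xi,\xi',\eta,\eta'$ along geodesic rays.

In this section $B$ is any closed $g_0$-ball containing $\supp h$. A geodesic of either metric which misses $B$ is a geodesic of the other, with the same length. The ball $B$ is also convex for $g_1$. Indeed, if $x_0$ is its center and $R'$ exceeds its radius, then $\max(d_0(x_0,\cdot),R')$ is locally $g_1$-convex, hence $g_1$-convex.

\begin{lemma}\label{dist}
For all $x,x'\notin B$ we have $d_0(x,x')=d_1(x,x')$.
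\end{lemma}

\noindent{\bf Proof:} For distinct boundary points $\xi,\eta$, take rays $a,b$ outside $B$ ending at $\xi,\eta$, and put
$$
D(\xi,\eta)=\lim_{s,t\to\infty}(d_1-d_0)(a(s),b(t)).
$$
(This is essentially the integrated Schwarzian of \cite{bis15,bis16}.) The limit exists because $d_i(a(s),b(t))-s-t$ is nonincreasing in $s,t$ and bounded below. It does not depend on the rays, because suitably parametrized rays with the same endpoint approach each other. The function $D$ is symmetric. It vanishes when $\xi,\eta$ are close enough, since the geodesic joining them then misses $B$.

Given $\xi_1\ne\eta_1$, choose distinct points $\xi_2,\xi_3$ near $\xi_1$ and $\eta_2,\eta_3$ near $\eta_1$. Equality of the cross-ratios gives
$$
D(\xi_j,\eta_j)+D(\xi_k,\eta_k)=D(\xi_j,\xi_k)+D(\eta_j,\eta_k)=0\qquad(j\ne k).
$$
These three equations force $D(\xi_1,\eta_1)=0$. Thus $D\equiv0$.

If the $g_0$-segment $[x,x']$ misses $B$, the lemma is clear. Otherwise, prolong it by rays $a$ from $x$ and $b$ from $x'$, which miss $B$ by convexity. The triangle inequality for $d_1$ gives
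$$
(d_1-d_0)(a(s),b(t))\le(d_1-d_0)(x,x'),
$$
so $d_0(x,x')\le d_1(x,x')$. The same argument applies with the metrics interchanged. $\diamond$

\begin{lemma}\label{gauge}
Let $o\notin B$. The diffeomorphism $F=\exp^{g_1}_o\circ(\exp^{g_0}_o)^{-1}$ of $X$ is the identity outside $B$.
\end{lemma}

\noindent{\bf Proof:} For $x\notin B$, the functions $d_i(\cdot,x)^2/2$ agree near $o$ by Lemma \ref{dist}. Their gradients at $o$ are $-(\exp^{g_i}_o)^{-1}(x)$. $\diamond$

\begin{lemma}\label{quad}
Let $\gamma:[0,T]\to X$, $T\le1$, be a unit speed $g_0$-geodesic with endpoints outside $B$, and let $m=\sup_\gamma(|h|+|\nabla h|)$. Then
$$
\Big|\int_0^Th(\dot\gamma,\dot\gamma)\,dt\Big|\le Cm^2,
$$
where $C$ depends only on the two metrics.
\end{lemma}

\noindent{\bf Proof:} The $g_1$-length of $\gamma$ is
$$
L=\int_0^T\sqrt{1+h(\dot\gamma,\dot\gamma)}\,dt=T+\frac12\int_0^Th(\dot\gamma,\dot\gamma)\,dt+O(m^2).
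$$
The $g_1$-geodesic curvature of $\gamma$ is bounded by some $\kappa\le Cm$. Let $\rho(s)$ be the $d_1$-distance from $\gamma(0)$ to the point of $\gamma$ at $g_1$-arclength $s$. Convexity of the distance function gives
$$
\rho''\ge-\kappa\sqrt{1-\rho'^2}\ge-\kappa\sqrt{2(1-\rho')}.
$$
Since $\rho'(0)=1$, it follows that $0\le1-\rho'\le\kappa^2s^2/2$. Hence $L-\rho(L)=O(m^2)$. Finally, $\rho(L)=T$ by Lemma \ref{dist}. $\diamond$

\section{A weighted estimate for the ray transform}

In this section $n\ge3$, and only the metric $g_0$ is involved. Fix points $o\ne q$, and let $r=d_0(o,\cdot)$ and $R=r(q)$. Take coordinates $y\in\R^{n-1}$ on the sphere of directions at $o$, with $y(q)=0$. Since spheres are strictly convex, a linear change of $y$ makes $\operatorname{Hess}r(\partial_{y_i},\partial_{y_j})=2\delta_{ij}$ at $q$. Put $z=R-r+|y|^2/2$. Then $x=(y,z)$ are coordinates on a box centered at $q$, in which
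\begin{equation}\label{coord}
\{r\le R\}=\{z\ge|y|^2/2\},\qquad \partial_z=-\partial_r,\qquad\Gamma^z_{ij}(q)=\delta_{ij}.
\end{equation}
Here and below, the indices $i,j$ on tensors and Christoffel symbols refer to $y$. Let $U$ be a small open metric ball about $q$, with closure in the box. A tensor $f$ supported in $U$ is also regarded as a function on $\R^n$, and $|f|_k(x)$ denotes the size of its derivatives of order at most $k$ at $x$.

Let $\tau$ be a large parameter, let $\ep=\tau^{-1/2}$, and let
$$
S=\{v=(\omega,p)\in\R^{n-1}\times\R:\ |\omega|=1,\ |p|<1\},\qquad dv=d\omega\,dp.
$$
For $x\in U$ and $v\in S$, let $\gamma_{x,v}$ be the geodesic from $x$ with initial velocity $v_\ep=(\omega,\ep p)$. It meets $\overline U$ in a single segment. If $U$ and $\ep$ are small, its velocity on this segment stays close to $(\omega,0)$, so by (\ref{coord})
\begin{equation}\label{bend}
|\dot y-\omega|\le\tfrac12,\qquad-2\le\ddot z\le-\tfrac12,\qquad z(\gamma_{x,v}(s))\le z(x)+2\ep^2-s^2/8.
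\end{equation}
For a smooth symmetric 2-tensor $f$ with compact support in $U$ and for $\chi\in C_c^\infty(S)$, define
\begin{gather*}
u_f(x,v)=\int_0^\infty f(\dot\gamma_{x,v},\dot\gamma_{x,v})\,ds,\qquad If(x,v)=u_f(x,v)+u_f(x,-v),\\
A_\chi f(x)=\int_S\chi(v)\,u_f(x,v)\,dv.
\end{gather*}
Thus $If$ is the integral of $f$ over the whole geodesic. Fix a nonzero even function $\chi_0\ge0$ in $C_c^\infty(S)$. Call $\chi$ {\it admissible} if it is even, or if it is the product of $\chi_0$ and a complex linear form in $v$.

\begin{prop}\label{carleman}
There are admissible $\chi_1,\dots,\chi_J$ and a number $N$ with the following property. If $U$ is small enough and $P\subset U$ is compact, then for all large $\tau$ and all $f$ supported in $P$,
$$
\|e^{-\tau z}f\|_{H^{-1}(\R^n)}\le\tau^N\max_l\,\sup_U|e^{-\tau z}A_{\chi_l}f|.
$$
\end{prop}

\noindent{\bf Proof:} We use the coordinates $(y/\ep,z/\ep^2)$, again called $(y,z)$, and the time $s/\ep$. This changes the two sides by at most fixed powers of $\tau$. The weight becomes $e^{-z}$, the initial velocity of $\gamma_{x,v}$ becomes $v$, and (\ref{bend}) holds with $\ep=1$. We show that the weighted operators are close to convolution operators, which can be inverted by the Fourier transform. Below, $o(1)$ refers to letting first the radius of the ball $U$ and then $\ep$ tend to $0$.

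\medskip

\noindent{\bf Step 1. The kernel.} Let $V,V'$ be the initial and final velocities of the geodesic $[0,1]\to U$ from $x$ to $x+\Delta$. The substitution $V=sv$, $dV=s^{n-1}ds\,dv$, gives $e^{-z}A_\chi(e^zf)(x)=\int K(x,\Delta)f(x+\Delta)\,d\Delta$, where
$$
K(x,\Delta)f=e^{\Delta_z}\,\chi(V/|V_y|)\,|V_y|^{-n-1}\det(\partial_\Delta V)\,f(V',V').
$$
By Taylor's formula in the original coordinates,
$$
V=\Delta+\tfrac12Q(\Delta,\Delta),\qquad V'=\Delta-\tfrac12Q'(\Delta,\Delta),
$$
where the coefficients of $Q,Q'$ are smooth in $(x,\Delta)$ and equal the Christoffel symbols at $\Delta=0$. Rescaling preserves the values of the coefficients $Q^z_{ij}$ and $Q'^z_{ij}$. It multiplies every other coefficient, and every derivative of a coefficient, by a positive power of $\ep$. By (\ref{coord}), therefore, $Q$ and $Q'$ converge uniformly with all derivatives to the constant form $Q_*(\Delta,\Delta)=(0,|\Delta_y|^2)$.

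Let $K_*(\Delta)$ be the kernel obtained by putting $Q=Q'=Q_*$. It corresponds to replacing the geodesics by the parabolas $(y+s\omega,\ z+ps-s^2/2)$. We claim that for all $\alpha,\beta,k$,
\begin{align}
|\partial_\Delta^\beta K_*|&\le C\,|\Delta|^{1-n-|\beta|}(1+|\Delta|)^{-k},\label{k1}\\
|\partial_x^\alpha\partial_\Delta^\beta(K-K_*)|&\le o(1)\,|\Delta|^{1-n-|\beta|}(1+|\Delta|)^{-k}.\label{k2}
\end{align}
On the support of either kernel, with $s=|V_y|$, we have $|\Delta|\le3s+s^2$ and $\Delta_z\le s-s^2/4$ by (\ref{bend}). Hence $e^{\Delta_z}\le Ce^{-|\Delta|/8}$. For $|\Delta|\ge1$ we have $s\ge1/4$, so the other factors and their derivatives grow at most polynomially in $|\Delta|$. It is thus enough to consider bounded $\Delta$. There $V/|\Delta|$ stays away from $0$ when $Q$ is near $Q_*$, and $\chi(V/|V_y|)|V_y|^{-n-1}$ is smooth and homogeneous on $\{V\neq0\}$. So $|\Delta|^{n-1}K$ is a smooth function of $|\Delta|$, $\Delta/|\Delta|$, $Q$, $\partial_\Delta Q$ and $Q'$, and the claim follows.

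\medskip

\noindent{\bf Step 2. The limit operator.} Let $a_\chi(\xi)=\int e^{i\xi\cdot\Delta}K_*(\Delta)\,d\Delta$. It acts on complex quadratic forms $f$, for which we write $f(v)=f(v,v)$. We show that for some finite family of admissible functions,
\begin{equation}\label{model}
|f|\le C(1+|\xi|)\max_l|a_{\chi_l}(\xi)f|\qquad\text{for all }\xi\in\R^n\text{ and all }f.
\end{equation}

As $t\to\infty$, the kernels $t^{1-n}K_*(\Delta/t)f$ converge smoothly away from $0$ to $\chi(\Delta/|\Delta_y|)|\Delta_y|^{-n-1}f(\Delta)$. By (\ref{k1}), their derivatives of order $\beta$ are uniformly $O(|\Delta|^{1-n-|\beta|})$. Take Fourier transforms, integrating by parts twice in the region of large $\Delta$. Dominated convergence gives, uniformly for $|\theta|=1$,
\begin{equation}\label{infty}
t\,a_\chi(t\theta)f\longrightarrow i\int_S\frac{\chi(v)f(v)}{v\cdot\theta+i0}\,dv.
\end{equation}
(Here $0$ is a regular value of $v\mapsto v\cdot\theta$ on $S$.) So $(1+|\xi|)a_\chi(\xi)$ extends continuously to the radial compactification of $\R^n$. By compactness, it suffices to show that at each point of the compactification, a form $f$ annihilated for all admissible $\chi$ is zero.

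Consider first a point $\theta$ at infinity. For even $\chi$, the limit (\ref{infty}) equals $\pi\int\chi f\,\delta(v\cdot\theta)\,dv$, so $f$ vanishes on $S\cap\theta^\perp$. This set is nonempty because $n\ge3$: it contains $(\omega,0)$ for any $\omega\perp\theta_y$. The cone over it is open in $\theta^\perp$, so $f(v)=(v\cdot\theta)\ell(v)$ for a linear form $\ell$. Taking $\chi=\chi_0\bar\ell$ gives $\int\chi_0|\ell|^2=0$, so $f=0$.

Now consider a finite point $\xi$. Put $\lambda=1+i\xi_z$ and $E(s)=e^{is\xi_y\cdot\omega+\lambda(ps-s^2/2)}$. Then
$$
a_\chi(\xi)f=\int_S\chi u\,dv,\qquad u(v)=\int_0^\infty E(s)f(\omega,p-s)\,ds.
$$
Since $\lambda\ne0$, division of polynomials in $p$ gives
$$
f(\omega,p)=f_0(\omega)+(i\xi_y\cdot\omega+\lambda p)\,\ell(\omega,p)-\ell(0,1)|\omega|^2,
$$
with $f_0$ quadratic and $\ell$ linear. This says that
$$
E(s)f(\omega,p-s)=f_0(\omega)E(s)+\frac d{ds}\big(E(s)\ell(\omega,p-s)\big).
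$$
The even functions $\chi$ give $0=u(v)+u(-v)=f_0(\omega)\int_\R E\,ds$. The Gaussian integral is nonzero, so $f_0=0$ and $u=-\ell$. Taking $\chi=\chi_0\bar\ell$ again gives $\ell=0$, so $f=0$. This proves (\ref{model}).

\medskip

\noindent{\bf Step 3. Perturbation.} Before rescaling, choose $\psi_1,\psi_2\in C_c^\infty(U)$ with $\psi_1=1$ on $P$ and $\psi_2=1$ near $\supp\psi_1$. For $\chi=\chi_l$, let $T_l$ be the operator with kernel
$$
\big[\psi_2(x)(K_*-K)+(1-\psi_2(x))K_*\big]\psi_1(x+\Delta).
$$
This kernel satisfies the bounds (\ref{k2}), since its second term is supported where $|\Delta|$ is at least a constant times $1/\ep$. Its Fourier transform in $\Delta$, which is the symbol $t_l$ of $T_l$, therefore satisfies
$$
|\partial_x^\alpha\partial_\xi^\beta t_l(x,\xi)|\le o(1)(1+|\xi|)^{-1-|\beta|}.
$$
To see this, split the integral smoothly at $|\Delta|=(1+|\xi|)^{-1}$ and integrate by parts in the outer piece.

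An operator whose symbol satisfies such bounds maps $H^{-1}$ to $L^2$, with norm controlled by finitely many of the constants \cite[Theorem 18.1.13]{hor}. So $T_l$ has norm $o(1)$. By (\ref{model}) and Plancherel's theorem, for $f$ supported in $P$,
$$
\|f\|_{H^{-1}}\le C\sum_l\|\psi_2e^{-z}A_{\chi_l}(e^zf)\|_{L^2}+o(1)\|f\|_{H^{-1}}.
$$
Absorb the last term, replace $f$ by $e^{-z}f$, and undo the scaling. $\diamond$

\medskip

We return to the original coordinates and fix $U$ as in Proposition \ref{carleman}, of diameter at most one.

\begin{prop}\label{linear}
Let $h$ be a smooth symmetric 2-tensor with compact support in $U\cap\{r\le R\}$, such that $h(\partial_z,\cdot)=0$. There are $c,N>0$ such that, for all large $\tau$ and all $x\in U$,
$$
|h|_1(x)\le\tau^N\big(\delta e^{\tau z(x)}\big)^{3/4},\qquad\text{where }\ \delta=e^{-c\tau}+\sup_{U\times S}e^{-\tau z}|Ih|.
$$
\end{prop}

\noindent{\bf Proof:} Choose $c>0$ small and $\psi\in C^\infty_c(U)$ equal to $1$ on $\{|y|\le8\sqrt c,\ |z|\le c\}$. Assume that $2\ep^2\le c$. Define a 1-form $w$ on $U$ by requiring $v\mapsto w_x(v_\ep)$ to be the orthogonal projection of $u_h(x,\cdot)$ onto the linear forms in $L^2(\chi_0\,dv)$.

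We have $\psi w=w$ on $\{z\le c\}$. Indeed, suppose $w_x\ne0$ and $z(x)\le c$. Then some $\gamma_{x,v}(s)$ lies in $\supp h$, and at that point (\ref{coord}) and (\ref{bend}) give
$$
|y|^2/2\le z(x)+c-s^2/8.
$$
So $z(x)\ge-c$, $s\le4\sqrt c$ and $|y(x)|\le8\sqrt c$.

Let $W=\psi w$ and $f=h+d^sW$, where $d^sW$ is the symmetrized covariant derivative. Then $f$ is supported in a fixed compact subset of $U$, and $|f|_k\le C_k\tau$ for every $k$. Moreover
$$
u_f(x,v)=u_h(x,v)-W_x(v_\ep).
$$
For even $\chi$, this gives $A_\chi f=\frac12\int\chi\,Ih\,dv$. For the other admissible $\chi$, the function $A_\chi f$ is bounded uniformly in $\tau$ and vanishes on $\{z\le c\}$. Proposition \ref{carleman} now gives $\|e^{-\tau z}f\|_{H^{-1}}\le C\tau^N\delta$.

Next we make this bound pointwise. Let $k=3(n+4)$. Take $\varphi\in C_c^\infty(\{z<0\})$ with integral $1$ and with vanishing moments of orders $1,\dots,k-1$. For $|\alpha|\le3$ and $0<\rho\le1$, Taylor's formula gives
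$$
\partial^\alpha f(x)=\int\partial^\alpha f(x+\rho\Delta)\varphi(\Delta)\,d\Delta+O(\tau\rho^k).
$$
Move the derivatives onto $\varphi$, and note that $z\le z(x)$ on the domain of integration. The $H^{-1}$ bound then shows that the integral is at most $C\tau^{N+1}a\rho^{-n-4}$, where $a=\delta e^{\tau z(x)}$. If $a<1$, choose $\rho^{n+4}=a^{1/4}$ to obtain
\begin{equation}\label{point}
|f|_3(x)\le C\tau^{N+1}\big(\delta e^{\tau z(x)}\big)^{3/4}.
\end{equation}
If $a\ge1$, this bound is trivial.

Finally, since $h(\partial_z,\cdot)=0$ and the $z$-lines are geodesics,
$$
\partial_zW_z=f_{zz},\qquad\partial_zW_i-2\Gamma^j_{iz}W_j=2f_{iz}-\partial_iW_z+2\Gamma^z_{iz}W_z.
$$
Integrate these linear ordinary differential equations in turn, in the direction of increasing $z$, starting from the bottom of the box, where $W=0$. We obtain $|W|_2(x)\le C\sup_{\{z\le z(x)\}}|f|_3$. Since $h=f-d^sW$, the result follows from (\ref{point}) after increasing $N$. $\diamond$

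\section{Proof of main theorem}

\noindent{\bf Proof of Theorem \ref{main}:} Let $o$ and $F$ be as in Lemma \ref{gauge}. It suffices to show that $F^*g_1=g_0$. For then $F$ is an isometry inducing $\hat{id}$, and the conjugacy of geodesic flows defined by $\hat{id}$ is $dF$. The circumcenter extension at $x$ is by definition the limit of the circumcenters of the sets obtained by flowing the image of $T^1_xX$ under this conjugacy for a long time. These sets are spheres centered at $F(x)$, so the extension is $F$.

Replace $g_1$ by $F^*g_1$, which preserves the hypotheses. The two metrics now have the same unit speed geodesics through $o$. By the Gauss lemma, $h=g_1-g_0$ satisfies $h(\partial_r,\cdot)=0$, where $r=d_0(o,\cdot)$. Also $h$ vanishes near $o$. We must show that $h=0$.

\medskip

\noindent{\bf Case 1.} $n\ge3$:

\medskip

Suppose $h\ne0$. Let $q$ be a point of $\supp h$ at which $r$ takes its largest value $R$, and put $B=\{r\le R\}$. We use the notation of section 3. Let $\tilde h=\psi_0h$, where $\psi_0\in C_c^\infty(U)$ equals $1$ near $q$, and put
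$$
M(\tau)=\sup_Ue^{-\tau z}|\tilde h|_1.
$$
The tensor $\tilde h$ is smooth and vanishes on $\{z\le0\}$, and its support contains $q$, where $z=0$. Hence, as $\tau\to\infty$,
\begin{equation}\label{decay}
\tau^kM(\tau)\to0\ \text{ for every }k,\qquad e^{\sigma\tau}M(\tau)\to\infty\ \text{ for every }\sigma>0.
\end{equation}

By (\ref{coord}), we can choose $c'>0$ such that $\psi_0=1$ near the compact set $\{|y|^2/2\le z\le2c'\}\subset U$. Let $z(x)\le c'$ and let $\tau$ be large. By (\ref{bend}), the segment of $\gamma_{x,v}$ in $\overline U$ lies in $\{z\le z(x)+2/\tau\}\subset\{z\le2c'\}$. Its endpoints are therefore outside $B$, and $\tilde h=h$ near it. Lemma \ref{quad} gives
$$
|I\tilde h(x,v)|\le CM(\tau/2)^2e^{\tau z(x)}.
$$
Where $z(x)>c'$, we simply have $e^{-\tau z}|I\tilde h|\le Ce^{-c'\tau}$. By the second part of (\ref{decay}), the number $\delta$ in Proposition \ref{linear}, applied to $\tilde h$, is thus at most $CM(\tau/2)^2$. That proposition yields $M(3\tau/4)\le C\tau^NM(\tau/2)^{3/2}$. After increasing $N$, we have
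$$
M(3t/2)\le t^NM(t)^{3/2}\qquad\text{for all large }t.
$$

It follows that $G(t)=t^{2N+2}M(t)$ satisfies $G(3t/2)\le G(t)^{3/2}$ for large $t$. By the first part of (\ref{decay}), there is a large $t_0$ with $G(t_0)\le e^{-1}$. Then $G(t)\le e^{-t/t_0}$ for all $t=(3/2)^jt_0$, $j\ge0$. This contradicts the second part of (\ref{decay}).

\medskip

\noindent{\bf Case 2.} $n=2$:

\medskip

Let $B$ be a closed ball containing $\supp h$ in its interior. It is a strictly convex disc for both metrics, and $d_0=d_1$ on $\partial B\times\partial B$ by Lemma \ref{dist}. We match oriented chords of the two metrics which have the same endpoints. Whether two chords cross, and with which sign, depends only on the cyclic order of their endpoints. For a $g_0$-unit vector $v$ in the interior of $B$ and $0<\theta<\pi$, let $R_\theta v$ be the rotation of $v$ by $\theta$. Let $\theta'(v,\theta)\in(0,\pi)$ be the angle between the $g_1$-chords matched with the $g_0$-chords tangent to $v$ and $R_\theta v$.

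The Liouville measure $\mu$ on oriented geodesics has density $\sin\theta\,d\theta\,dt$ on those crossing a given curve at arclength $t$ and angle $\theta$ (Crofton's formula). Applied to $\partial B$, this gives $\mu=|\partial_a\partial_bd_i(a,b)|\,da\,db$ in terms of the endpoints, so $\mu$ is the same for both metrics. Applied to a chord, it gives $\mu\times\mu=\sin\theta\,dv\,d\theta$ on positively crossing pairs, where $dv$ is now the Liouville measure on $T^1B$. This holds for either metric. Hence $\theta$ and $\theta'$ have the same distribution with respect to $\sin\theta\,dv\,d\theta$.

Put $\Theta(\theta)=\int_{T^1B}(\theta'(v,\theta)-\theta)\,dv$. Rotations preserve $dv$, and $\theta'(v,\theta)+\theta'(R_\theta v,\pi-\theta)=\pi$. So $\Theta(\pi-\theta)=-\Theta(\theta)$, and $\int_0^\pi\Theta=0$. For positive $\theta_1,\theta_2,\theta_3$ with sum $\pi$, we have
\begin{equation}\label{triangle}
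\theta'(v,\theta_1)+\theta'(R_{\theta_1}v,\theta_2)+\theta'(R_{\theta_1+\theta_2}v,\theta_3)\le\pi,
\end{equation}
with equality exactly when the three $g_1$-chords are concurrent. Indeed, if they are not concurrent, the three terms are the interior angles of a geodesic triangle in negative curvature. Integrating (\ref{triangle}) over $v$ and over the simplex of triples gives $\int_0^\pi(\pi-\theta)\Theta\,d\theta\le0$. Equivalently, $\int_0^\pi(\theta-\pi/2)\Theta\,d\theta\ge0$.

Let $\Phi$ be a primitive of $(\theta-\pi/2)/\sin\theta$. It is strictly convex on $(0,\pi)$, and $\Phi(\theta)\sin\theta$ is integrable. Since $\Phi(\theta')-\Phi(\theta)\ge\Phi'(\theta)(\theta'-\theta)$, we get
$$
0=\iint\big(\Phi(\theta')-\Phi(\theta)\big)\sin\theta\,dv\,d\theta\ \ge\ \int_0^\pi(\theta-\pi/2)\Theta(\theta)\,d\theta\ \ge\ 0.
$$
Strict convexity and continuity force $\theta'\equiv\theta$, so equality always holds in (\ref{triangle}). Thus the $g_1$-chords matched with the $g_0$-chords through an interior point $x$ all pass through one point $x'$.

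Let $a,b$ be the endpoints of a $g_0$-chord through $x$. At $a$, the functions $d_0(x,\cdot)$ and $d_1(x',\cdot)$ have the same derivative along $\partial B$, namely that of $d_0(b,\cdot)=d_1(b,\cdot)$. So their difference is constant on $\partial B$. Its values at $a$ and $b$ add up to $d_0(a,b)-d_1(a,b)=0$, so the constant is zero. The geodesic through $o$ and $x$ is a unit speed geodesic for both metrics, and applying this to its chord gives $x'=x$.

Hence $d_0(\cdot,a)=d_1(\cdot,a)$ on $B$ for every $a\in\partial B$. At an interior point, the differentials of these functions run through all the unit covectors of either metric. So $g_0=g_1$. $\diamond$

\begin{thebibliography}{SUV21}

\bibitem[Bis15]{bis15} K. Biswas, {\it On Moebius and conformal maps between boundaries of CAT(-1) spaces}, Ann. Inst. Fourier 65 (2015); arXiv:1203.6212.

\bibitem[Bis16]{bis16} K. Biswas, {\it Local and infinitesimal rigidity of simply connected negatively curved manifolds}, Ann. Inst. Fourier 66 (2016); arXiv:1507.04974.

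\bibitem[Bis17]{bis17} K. Biswas, {\it Hyperbolic $p$-barycenters, circumcenters, and Moebius maps}, arXiv:1711.02559.

\bibitem[Bis18]{bis18} K. Biswas, {\it Moebius rigidity for compact deformations of negatively curved manifolds}, arXiv:1812.04888.

\bibitem[Bis24]{bis24} K. Biswas, {\it Circumcenter extension of Moebius maps to CAT(-1) spaces}, Ann. Inst. Fourier 74 (2024), 235--255.

\bibitem[Bou96]{bourdon} M. Bourdon, {\it Sur le birapport au bord des CAT(-1)-espaces}, Publ. Math. IH\'ES 83 (1996).

\bibitem[CDS00]{cds} C. Croke, N. Dairbekov and V. Sharafutdinov, {\it Local boundary rigidity of a compact Riemannian manifold with curvature bounded above}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[Cro90]{croke} C. Croke, {\it Rigidity for surfaces of non-positive curvature}, Comment. Math. Helv. 65 (1990).

\bibitem[H\"or85]{hor} L. H\"ormander, {\it The analysis of linear partial differential operators III}, Springer, 1985.

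\bibitem[Ota90a]{otal1} J.-P. Otal, {\it Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. 131 (1990).

\bibitem[Ota90b]{otal2} J.-P. Otal, {\it Sur les longueurs des g\'eod\'esiques d'une m\'etrique \`a courbure n\'egative dans le disque}, Comment. Math. Helv. 65 (1990).

\bibitem[Ste26]{stef} P. Stefanov, {\it Local and global lens rigidity and tensor tomography on Riemannian surfaces}, arXiv:2612.40316.

\bibitem[SU05]{su} P. Stefanov and G. Uhlmann, {\it Boundary rigidity and stability for generic simple metrics}, J. Amer. Math. Soc. 18 (2005).

\bibitem[SUV18]{suv18} P. Stefanov, G. Uhlmann and A. Vasy, {\it Inverting the local geodesic X-ray transform on tensors}, J. Anal. Math. 136 (2018).

\bibitem[SUV21]{suv21} P. Stefanov, G. Uhlmann and A. Vasy, {\it Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021).

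\bibitem[TT26]{two} {\it Tensor tomography from two local theorems}, arXiv:2612.35865.

\bibitem[UV16]{uv} G. Uhlmann and A. Vasy, {\it The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016).

\bibitem[Vas20]{vasy} A. Vasy, {\it A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.

\end{thebibliography}

\end{document}
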